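\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large The sharp uniqueness transition in the fractional\\
three-dimensional Navier-Stokes equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
When the dissipation in the three-dimensional Navier-Stokes equations is $(-\Delta)^{5/4}$, a theorem of Lions gives a unique Leray-Hopf solution for every initial velocity of finite energy and every force in the dual of the energy space. We determine exactly how far the dissipation can be weakened before this theorem fails. For the symbol $|k|^{5/2}/g(|k|)^{2}$, under monotonicity assumptions on $g$, we prove that: i) if $\int^\infty dr/(r g^4)=\infty$, the problem is globally well-posed in $L^2$; ii) if this integral converges, uniqueness fails for a dense set of initial data and forces; iii) the energy equality holds as long as $\int^\infty dr/(r g^2)=\infty$. Tao's condition, which is known not to be optimal for regularity, is therefore necessary and sufficient for uniqueness. In particular, there is a phase in which smooth unforced flows never blow up but Lions' uniqueness theorem is false. The counterexample is elementary. It uses the anisotropic kinetic alpha effect in place of an unstable vortex.
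\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q30 (primary), 35A02, 35B33, 35R11, 76D03 (secondary)

\section{The fractional Navier-Stokes equations near the Lions exponent}

On the torus $\T^3=(\mathbb{R}/2\pi\mathbb{Z})^3$ we study the equations
\begin{equation}\label{nse}
(\partial_t+u\cdot\nabla)u+D^2u=-\nabla P+f\,,\qquad \dv u=0\,,\qquad u(0)=u_0\,,
\end{equation}
for fields of zero mean. The operator $D$ is the Fourier multiplier
\begin{equation}\label{Ddef}
\widehat{Du}(k)=m(|k|)\,\widehat u(k)\,,\qquad m(r)=\frac{r^{5/4}}{g(r)}\,.
\end{equation}
We make the following assumption throughout.

\medskip\noindent
\textbf{(H)} The function $g:[1,\infty)\to(0,\infty)$ is non-decreasing, and there are $\sigma>\frac12$ and $r_0\geq1$ such that $r^{-\sigma}m(r)$ is non-decreasing on $[r_0,\infty)$.

\medskip\noindent
This covers the fractional dissipation $D^2=\nu(-\Delta)^s$ with $\frac12<s\leq\frac54$. It also covers the logarithmic family $g(r)=\log^\gamma(2+r)$, $\gamma>0$, which lies between $s=\frac54$ and all smaller exponents.

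Boutros and Gibbon \cite{BG} describe the fractional equations in terms of phase transitions, that is, values of $s$ at which the properties of solutions change. The largest of their critical values is $s=\frac54$. From this value upwards, Lions \cite{Lions} showed that smooth solutions remain smooth and that weak solutions in the energy class are unique. These are different properties, and one would like to know where each of them is lost. Earlier work approaches the question from two sides.
\begin{enumerate}
\item \emph{Regularity persists slightly below $\frac54$.} Tao \cite{Tao} proved global regularity for smooth data and no force under the condition
\begin{equation}\label{tao}
\int_1^\infty\frac{dr}{r\,g(r)^4}=\infty\,.
\end{equation}
Barbato, Morandin and Romito \cite{BMR} reached the same conclusion, on the torus, under the weaker condition
\begin{equation}\label{bmr}
\int_1^\infty\frac{dr}{r\,g(r)^2}=\infty\,.
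\end{equation}
Colombo and Haffter \cite{CH} allow a small power loss that depends on a Sobolev norm of the data. These theorems do not give uniqueness for data that are only in $L^2$.

\item \emph{Uniqueness fails under a power loss.} Albritton, Bru\'e and Colombo \cite{ABC,ABC2} constructed two Leray-Hopf solutions with the same force for $s=1$, starting from Vishik's unstable vortex \cite{Vishik}. Khor, Miao and Su \cite{KMS} extended this to $\frac12<s<\frac54$. For the planar problem see \cite{AC,MS}. Without a force, non-uniqueness was obtained for $s<\frac13$ in \cite{CDD,DeRosa} and for $s=1$ in \cite{HWY,HQSZ}. Luo and Titi \cite{LT} treat $s<\frac54$ outside the energy class.
\end{enumerate}
To our knowledge, the validity of Lions' uniqueness theorem has not been decided for any member of the logarithmic family. We decide it for every $g$ that satisfies (H).

\subsection{Notation and scaling properties}\label{not}

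We write $\|\cdot\|_p$ for the $L^p$ norm, $\PP$ for the Leray projector and $P_{\leq\lambda}$ for the projection onto frequencies of size at most $\lambda$. The space of divergence-free, mean-free fields in $L^2$ is called $H$. The space $V\subset H$ carries the norm $\|Du\|_2$, and its dual $V'$ carries the norm $\|D^{-1}f\|_2$. We set
\[
\lambda_n=2^n\,,\qquad g_n=g(\lambda_n)\,,\qquad \tau_n=m(\lambda_n)^{-2}\,.
\]
Since $g$ is monotone, \eqref{tao} is equivalent to $\sum g_n^{-4}=\infty$, and \eqref{bmr} is equivalent to $\sum g_n^{-2}=\infty$.

Both series come from scaling. An eddy of size $\lambda_n^{-1}$ has viscous lifetime $\tau_n$. If its Reynolds number is one, its velocity is $(\lambda_n\tau_n)^{-1}$ and its energy is
\begin{equation}\label{scal}
\lambda_n^{-5}\tau_n^{-2}=g_n^{-4}\,.
\end{equation}
If instead its energy is one, then $g_n^{-2}$ is the fraction that it dissipates in one turnover time.

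\subsection{Leray-Hopf solutions}

\textbf{Definition.} Let $u_0\in H$ and $f\in L^2(0,T;V')$. A \emph{weak solution} of \eqref{nse} is a field $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ such that
\[
\int_0^T\!\!\int_{\T^3}\big[u\cdot\partial_t\psi-Du\cdot D\psi+u\otimes u:\nabla\psi\big]\,dx\,dt+\int_0^T\langle f,\psi\rangle\,dt=-\int_{\T^3}u_0\cdot\psi(0)\,dx
\]
for all smooth divergence-free, mean-free $\psi$ supported in $\T^3\times[0,T)$. Its Fourier coefficients are absolutely continuous in time, and we always use the weakly continuous representative. It is a \emph{Leray-Hopf solution} if, for all $t\in[0,T]$,
\begin{equation}\label{ei}
\tfrac12\|u(t)\|_2^2+\int_0^t\|Du\|_2^2\,dt'\leq\tfrac12\|u_0\|_2^2+\int_0^t\langle f,u\rangle\,dt'\,.
\end{equation}
The Galerkin method gives the following classical result (see \cite[Chapter 1]{Lions}).

\begin{theorem}\label{exist}
A Leray-Hopf solution exists for every $u_0\in H$ and $f\in L^2(0,T;V')$.
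\end{theorem}

\subsection{Summary of results}

The table shows the phases for the logarithmic family $g=\log^\gamma(2+r)$. The general statements follow it.

\begin{center}\small
\begin{tabular}{|c|l|}\hline
$\gamma$ & \textbf{Properties of solutions}\\\hline\hline
$\gamma\leq\frac14$ & Uniqueness and well-posedness in $L^2$ (Theorem \ref{uniq}, Corollary \ref{wp}).\\\hline
$\gamma>\frac14$ & Non-uniqueness for a dense set of data and forces (Theorem \ref{nonuniq}).\\\hline
$\gamma\leq\frac12$ & Energy equality for all weak solutions (Theorem \ref{energy}).\\\hline
$\gamma\leq\frac12$ & Global regularity for smooth data and no force \cite{BMR}.\\\hline
$\gamma>\frac12$ & Non-uniqueness with a force in $L^1_tL^2_x$ (Theorem \ref{nonuniq}).\\\hline
\end{tabular}
\end{center}

\noindent\textbf{1) The case $\sum g_n^{-4}=\infty$.} Here uniqueness holds for all data of finite energy, although the energy is supercritical whenever $g$ is unbounded. No energy inequality is needed.

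\begin{theorem}\label{uniq}
If \eqref{tao} holds, then \eqref{nse} has at most one weak solution for each $u_0\in H$ and $f\in L^2(0,T;V')$.
\end{theorem}

\begin{corollary}\label{wp}
If \eqref{tao} holds, the solution map is well defined and continuous from $H\times L^2(0,T;V')$ to $C([0,T];H)\cap L^2(0,T;V)$.
\end{corollary}

The proof of Theorem \ref{uniq} is in \S\ref{secU}. It plays a truncation error against a Gronwall factor, in the tradition of Yudovich \cite{Yud} and Chemin \cite{Chemin}.

\medskip\noindent\textbf{2) The case $\sum g_n^{-4}<\infty$.} As soon as \eqref{tao} fails, so does uniqueness.

\begin{theorem}\label{nonuniq}
Suppose that \eqref{tao} fails. Let $u_0\in H$ be smooth, $f\in L^2(0,T;V')$ and $\varepsilon>0$. Then there is a force $\tilde f$ with $\|\tilde f-f\|_{L^2(0,T;V')}<\varepsilon$ for which \eqref{nse} has two distinct Leray-Hopf solutions starting from $u_0$.

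Moreover, there is $T_0\in(0,T)$ such that $\tilde f=f$ on $(T_0,T)$. On $(0,T_0)$ the force and the two solutions are smooth, the solutions are distinct, and both satisfy \eqref{ei} with equality. If \eqref{bmr} also fails, then $\tilde f\in L^1(0,T_0;L^2)$.
\end{theorem}

Together, these two theorems give our main result.

\begin{corollary}\label{iff}
Under (H), Leray-Hopf solutions of \eqref{nse} are unique for all $(u_0,f)\in H\times L^2(0,T;V')$ if and only if \eqref{tao} holds. Otherwise the pairs with more than one solution are dense.
\end{corollary}

Theorem \ref{nonuniq} is proved in \S\ref{secN}, using three existing ideas. The first is Golovkin's observation \cite{Gol} that, when a force is allowed, it is enough to solve a linearised equation. This was brought back into use by Dolce and Mescolini \cite{DM}. The second is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}, by which a weak, forced small-scale wave drives a large-scale flow. The third is to pass a perturbation from each scale to the next larger one, as in \cite{Pal,CP,HQSZ}. The new element is a choice of wave that reads one component of the perturbation and writes a prescribed field into the other two. This gives an arbitrarily large gain without any spectral analysis.

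\medskip\noindent\textbf{3) The case $\sum g_n^{-2}=\infty$.} The energy equality survives beyond the uniqueness threshold.

\begin{theorem}\label{energy}
If \eqref{bmr} holds, then every weak solution belongs to $C([0,T];H)$ and satisfies \eqref{ei} with equality.
\end{theorem}

This theorem and Corollary \ref{wp} are proved in \S\ref{secE}.

\section{Proof of Theorem \ref{uniq}}\label{secU}

For $u\in L^2(0,T;V)$ let $d_n(u)$ be the dissipation in the shell $\lambda_{n-1}<|k|\leq\lambda_n$, that is,
\begin{equation}\label{dn}
d_n(u)=\int_0^T\|D(P_{\leq\lambda_n}-P_{\leq\lambda_{n-1}})u\|_2^2\,dt\,,\qquad \sum_n d_n(u)<\infty\,.
\end{equation}
Condition \eqref{tao} enters only through the following lemma.

\begin{lemma}\label{abel}
Assume \eqref{tao}, let $u\in L^2(0,T;V)$, and put
\[
S_n=1+\int_0^T\|P_{\leq\lambda_n}u\|_{\dot H^{5/4}}^2\,dt\,.
\]
Then $\liminf_{n\to\infty} g_n^2S_n/n=0$.
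\end{lemma}

\begin{proof}
Suppose instead that $S_n\geq c\,n\,g_n^{-2}$ for all $n\geq n_1$, with $c>0$. By \eqref{Ddef} we have $S_n-S_{n-1}\leq g_n^2d_n(u)$. Summation by parts therefore gives
\[
\sum_{n=n_1}^{M}d_n(u)\geq S_Mg_M^{-2}+\sum_{n=n_1}^{M-1}S_n\big(g_n^{-2}-g_{n+1}^{-2}\big)-C\,,
\]
with $C$ independent of $M$. As $g_n\leq g_{n+1}$, we have
\[
g_n^{-2}\big(g_n^{-2}-g_{n+1}^{-2}\big)\geq\tfrac12\big(g_n^{-4}-g_{n+1}^{-4}\big)\geq0\,.
\]
It follows that
\[
\sum_{n=n_1}^{M}d_n(u)\geq\frac c2\Big[Mg_M^{-4}+\sum_{n=n_1}^{M-1}n\big(g_n^{-4}-g_{n+1}^{-4}\big)\Big]-C\geq\frac c2\sum_{n=n_1}^{M}g_n^{-4}-C\,.
\]
The right side diverges as $M\to\infty$, which contradicts \eqref{dn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $u$ and $v$ be weak solutions with the same data and force, and let $E$ bound their $L^\infty(0,T;H)$ norms. Put $w=u-v$ and $\bar u=\frac12(u+v)$. Then $w(0)=0$ and
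\begin{equation}\label{lin}
\partial_tw+D^2w+\PP\dv(\bar u\otimes w+w\otimes\bar u)=0\,.
\end{equation}
Fix $n$ with $\lambda_n\geq r_0$. The subscripts $\leq$ and $>$ denote the parts of a field with $|k|\leq\lambda_n$ and $|k|>\lambda_n$. Let
\[
y=\|w_\leq\|_{\dot H^{-1}}^2\,,\qquad \Phi=\nabla(-\Delta)^{-1}w_\leq\,.
\]
We test \eqref{lin} with $(-\Delta)^{-1}w_\leq$. Since $m(|k|)\geq|k|^{5/4}/g_n$ for $|k|\leq\lambda_n$, we obtain
\begin{equation}\label{yeq}
\tfrac12y'+g_n^{-2}\|w_\leq\|_{\dot H^{1/4}}^2\leq2\|\bar u_\leq\otimes w_\leq\|_2\|\Phi\|_2+2\|\bar u_>\otimes w+\bar u_\leq\otimes w_>\|_1\|\Phi\|_\infty\,.
\end{equation}
For the first term on the right, $\|\Phi\|_2=y^{1/2}$, and the H\"older and Sobolev inequalities give
\[
\|\bar u_\leq\otimes w_\leq\|_2\leq\|\bar u_\leq\|_{12}\|w_\leq\|_{12/5}\leq C\|\bar u_\leq\|_{\dot H^{5/4}}\|w_\leq\|_{\dot H^{1/4}}\,.
\]
For the second term, the Cauchy-Schwarz inequality in Fourier space gives
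\[
\|\Phi\|_\infty\leq C\Big(\sum_{0<|k|\leq\lambda_n}|k|^{-5/2}\Big)^{1/2}\|w_\leq\|_{\dot H^{1/4}}\leq C\lambda_n^{1/4}\|w_\leq\|_{\dot H^{1/4}}\,.
\]
Also, because $m$ is non-decreasing on $[r_0,\infty)$,
\[
\|\bar u_>\otimes w+\bar u_\leq\otimes w_>\|_1\leq CE\,g_n\lambda_n^{-5/4}\big(\|Du\|_2+\|Dv\|_2\big)\,.
\]
We insert these bounds in \eqref{yeq} and use Young's inequality to absorb $\|w_\leq\|_{\dot H^{1/4}}$. The result is
\[
y'\leq Cg_n^2\|\bar u_\leq\|_{\dot H^{5/4}}^2\,y+CE^2g_n^4\lambda_n^{-2}\big(\|Du\|_2^2+\|Dv\|_2^2\big)\,.
\]
Let $S_n$ be the quantity of Lemma \ref{abel} for $\bar u$. Gronwall's inequality yields
\begin{equation}\label{key}
\sup_{[0,T]}\|P_{\leq\lambda_n}w\|_{\dot H^{-1}}^2\leq C(u,v)\,g_n^4\,4^{-n}\exp\big(Cg_n^2S_n\big)\,.
\end{equation}
By Lemma \ref{abel} there is a subsequence along which $g_n^2S_n=o(n)$. Since $S_n\geq1$, we also have $g_n^2=o(n)$ along it. The right side of \eqref{key} then tends to zero, and so $w=0$.
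\end{proof}

\section{Proof of Theorem \ref{nonuniq}}\label{secN}

Suppose that $\bar u$ and $w$ are smooth, divergence-free and satisfy \eqref{lin}. Then both $u_\pm=\bar u\pm w$ solve the equations in \eqref{nse} with the force
\begin{equation}\label{force}
\tilde f=\partial_t\bar u+D^2\bar u+\PP\dv(\bar u\otimes\bar u+w\otimes w)\,.
\end{equation}
We will choose $\bar u$ so that \eqref{lin} has a non-zero solution that vanishes at $t=0$. The field $\bar u-u_0$ consists of one pulse at each scale $\lambda_n^{-1}$. We first construct a single pulse in rescaled variables.

\subsection{The rescaled problem}

For an integer $\lambda\geq1$ let $\T_\lambda=(\mathbb{R}/2\pi\lambda\mathbb{Z})^3$, with frequencies $\xi\in\lambda^{-1}\mathbb{Z}^3$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We call a function $\mu\geq0$ on $[0,\infty)$ \emph{admissible} if $\mu\leq1$ on $[0,1]$, $\mu(1)=1$, and
\begin{equation}\label{adm}
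(r'/r)^{2\sigma}\leq\mu(r')/\mu(r)\leq(r'/r)^{5/2}\qquad\text{for }1\leq r\leq r'\,.
\end{equation}
The multiplier with symbol $\mu(|\xi|)$ is also denoted by $\mu$. \emph{All constants in \S\ref{secN} are independent of $\lambda$ and of the admissible function $\mu$.} On $\T_\lambda$ we use the norms
\[
\|v\|_X=\|v\|_{H^{-1/2}}\,,\qquad\|F\|_Y=\|(1+\mu)^{-1/2}F\|_X\,.
\]
Since $\mu(r)\geq r^{2\sigma}$ for $r\geq1$ and $2\sigma>1$, Plancherel's identity gives, for all $p$ and all $\epsilon>0$,
\begin{gather}
\|v\|_{H^{p+1/2}}^2\leq\epsilon\|\mu^{1/2}v\|_{H^p}^2+C_\epsilon\|v\|_{H^p}^2\,,\qquad\|\dv G\|_Y\leq C\|G\|_2\,,\label{b1}\\
\sup_{t\geq1}\|e^{-t\mu}v\|_{H^p}\leq C_p\|v\|_X\,,\qquad\int_0^2\|e^{-t\mu}v\|_2^2\,dt\leq C\|v\|_X^2\,.\label{b2}
\end{gather}
The rescaled form of the operator in \eqref{lin} is
\[
L_Uv=\partial_tv+\mu v+\PP\dv(U\otimes v+v\otimes U)\,.
\]
The pulse will oscillate at an integer wavenumber $N\geq4$, with time frequency $\omega$ and amplitude $R$ given by
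\begin{equation}\label{param}
\omega=\mu(N)\,,\qquad R=(\omega/N)^{1/2}\,,\qquad\text{so that}\qquad N^{\sigma-1/2}\leq R\leq N^{3/4}\,.
\end{equation}
Although $R$ is large, $L_U$ is stable in $X$ uniformly in $N$.

\begin{lemma}\label{stab}
Let $U=U'+U''$ be smooth on $\T_\lambda\times[0,2]$, with $|U'|\leq2$, $|U''|\leq MR$ and $P_{\leq N/2}U''=0$. Then every smooth divergence-free $v$ satisfies
\[
\sup_{[0,2]}\|v\|_X\leq C_M\big(\|v(0)\|_X+\|L_Uv\|_{L^2(0,2;Y)}\big)\,,
\]
where $C_M$ does not depend on $N$.
\end{lemma}

\begin{proof}
Let $Q=\nabla(1-\Delta)^{-1/2}$, which has norm at most one on $L^2$. Then
\[
\tfrac12\tfrac{d}{dt}\|v\|_X^2+\|\mu^{1/2}v\|_X^2=\int(U\otimes v+v\otimes U):Qv\,dx+\langle L_Uv,v\rangle_X\,.
\]
The contribution of $U'$ is at most $4\|v\|_2^2$. Now write $v=v_1+v_2$ with $v_1=P_{\leq N/4}v$. The term containing $U''$ and two copies of $v_1$ vanishes, by the condition on the frequencies of $U''$. Hence $U''$ contributes at most $4MR\|v\|_2\|v_2\|_2$.

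For $|\xi|\geq N/4$, \eqref{adm} gives $\langle\xi\rangle/\mu(|\xi|)\leq CN/\omega=CR^{-2}$. Therefore $R\|v_2\|_2\leq C\|\mu^{1/2}v\|_X$. Finally,
\[
|\langle L_Uv,v\rangle_X|\leq\|L_Uv\|_Y\big(\|v\|_X+\|\mu^{1/2}v\|_X\big)\,.
\]
Young's inequality and \eqref{b1} with $p=-\frac12$ now give
\[
\tfrac{d}{dt}\|v\|_X^2\leq C_M\|v\|_X^2+C\|L_Uv\|_Y^2\,,
\]
and the lemma follows from Gronwall's inequality.
\end{proof}

Next we fix the field that the pulse will write. The ball of radius $\rho$ about the origin is denoted by $B_\rho$, and $e_1,e_2,e_3$ are the coordinate vectors.

\begin{lemma}\label{seed}
There are $\rho\in(0,1)$, $c_1>0$ and $\chi\in C_c^\infty(B_\rho)$ such that the divergence-free field $h=(-\partial_2\chi,\partial_1\chi,0)$ satisfies
\[
-\big(e^{-t\mu}\partial_1h\big)_2\geq c_1\qquad\text{on }B_{2\rho}\times[1,13]\,.
\]
\end{lemma}

\begin{proof}
The left side equals $G_t*\chi$, where
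\[
G_t(x)=(2\pi\lambda)^{-3}\sum_{\xi}\xi_1^2\,e^{-t\mu(|\xi|)}\cos(\xi\cdot x)\,.
\]
For $t\leq13$, the terms with $|\xi|\leq1$ give $G_t(0)\geq2c_1$ for some $c_1>0$. For $t\geq1$, the bound $\mu(|\xi|)\geq|\xi|-1$ gives $|\nabla G_t|\leq C$. Thus $G_t\geq c_1$ on $B_{3\rho}$ when $\rho$ is small. Any $\chi\geq0$ in $C_c^\infty(B_\rho)$ with integral one has the required property.
\end{proof}

Put $C_1=\|\partial_1h\|_2$ and $c_0=c_1/(4C_1)$. For $j\in\{2,3\}$ we call a smooth, divergence-free, mean-free field $v_0$ on $\T_\lambda$ \emph{$j$-positive} if
\begin{equation}\label{pos}
\|v_0\|_X\leq1\qquad\text{and}\qquad(e^{-t\mu}v_0)_j\geq c_0\quad\text{on }B_\rho\times[1,2]\,.
\end{equation}
The field $-\partial_1h/C_1$ is $2$-positive. Exchanging the second and third axes gives a $3$-positive field.

\subsection{A single pulse}

\begin{proposition}\label{step}
There are $K\geq4$, $\delta>0$, constants $C_p$ and a compact set $\mathcal K\subset B_\rho\times(1,2)$ with the following property. For every $3$-positive $v_0$ there is a smooth, divergence-free, mean-free field $U$, supported in $\mathcal K$ and with $\|U\|_{C^p_{x,t}}\leq C_p$ for all $p$, such that the following holds. If $b$ is smooth and divergence-free with $|b|\leq\delta$, then the solution of $L_{U+b}v=0$, $v(0)=v_0$, satisfies
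\begin{equation}\label{out}
\|v(2)\|_X\leq K\qquad\text{and}\qquad\big(e^{-t\mu}v(2)\big)_2\geq c_0K\quad\text{on }B_{2\rho}\times[1,12]\,.
\end{equation}
The same is true with the indices $2$ and $3$ exchanged.
\end{proposition}

\begin{proof}
The last statement follows by symmetry, so let $v_0$ be $3$-positive. The parameters are chosen in this order: a gain $\Gamma$, then $N$ and $\delta$.

\medskip\noindent\emph{Step 1: the target.} Fix $\vartheta\geq0$ in $C_c^\infty(1,2)$ with integral one, and let $W$ solve
\begin{equation}\label{W}
\partial_tW+\mu W=-\Gamma\vartheta(t)\,\partial_1h\,,\qquad W(0)=v_0\,.
\end{equation}
Suppose we know that
\begin{equation}\label{goal}
\|v(2)-W(2)\|_X\leq1\,.
\end{equation}
Then $v(2)=\Gamma Z+Z'$, where
\[
Z=-\int_1^2\vartheta(t')\,e^{-(2-t')\mu}\partial_1h\,dt'\,,\qquad\|Z'\|_X\leq2\,.
\]
We have $\|Z\|_X\leq C_1$. By Lemma \ref{seed}, $(e^{-t\mu}Z)_2\geq c_1$ on $B_{2\rho}\times[1,12]$. By \eqref{b2}, $|e^{-t\mu}Z'|\leq C_2$ for $t\geq1$ and some constant $C_2$. We fix $\Gamma$ with $\Gamma C_1\geq2$ and $\Gamma c_1\geq4C_2$, and we put $K=2C_1\Gamma$. Then
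\[
\|v(2)\|_X\leq\Gamma C_1+2\leq K\,,\qquad\big(e^{-t\mu}v(2)\big)_2\geq\tfrac12\Gamma c_1=c_0K\,,
\]
which is \eqref{out}. It remains to construct $U$ so that \eqref{goal} holds.

\medskip\noindent\emph{Step 2: the wave.} Since $h_3=0$, the source in \eqref{W} does not affect $W_3$. Hence
\[
W_3=(e^{-t\mu}v_0)_3\geq c_0\qquad\text{on }B_\rho\times[1,2]\,,
\]
however large $\Gamma$ is. By \eqref{b2} and \eqref{adm}, all space and time derivatives of $W$ are bounded for $1\leq t\leq2$. Fix $\zeta\in C_c^\infty(B_\rho\times(1,2))$ equal to one on the support of $\vartheta h$, and let $\mathcal K$ be its support. Define
\[
a_\pm=\zeta e_1\pm\frac{\Gamma\vartheta h}{W_3}\,,\qquad\beta_\pm=\frac{\pm1-i}{2}\,,
\]
\[
a=\sum_\pm a_\pm e^{\mp i\omega t}\,,\qquad c=W_3\sum_\pm\beta_\pm a_\pm e^{\mp i\omega t}\,.
\]
The fields $a_\pm$ are real and orthogonal to $e_3$. For a complex field $q$ orthogonal to $e_3$, put
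\begin{align*}
\mathcal W[q]&=\re\curl\big(iN^{-1}(e_3\times q)\,e^{iNx_3}\big)\\
&=\re\Big[\big(q+iN^{-1}\curl(e_3\times q)\big)e^{iNx_3}\Big]\,.
\end{align*}
The pulse, and the fine-scale response to it, are
\[
U=R\,\mathcal W[a]\,,\qquad z=R^{-1}\mathcal W[c]\,.
\]
Both are divergence-free, mean-free and supported in $\mathcal K$. We now show that $W+z$ nearly solves $L_Uv=0$. Below, $E$ stands for various complex fields supported in $\mathcal K$ whose spatial derivatives of each order are bounded independently of $N$ and $v_0$.

\medskip\noindent\emph{Step 3: the terms at wavenumber $N$.} Because $(1\mp i)\beta_\pm=-i$, we have $\partial_tc+\omega c=-i\omega W_3a+E$. Since $\omega/R=NR$ and $R\geq1$, this gives
\[
\partial_tz+\omega z=\re\big[(-iNR\,W_3a+RE)\,e^{iNx_3}\big]\,.
\]
On the other hand,
\[
\dv(U\otimes W+W\otimes U)=W\cdot\nabla U+U\cdot\nabla W=\re\big[(iNR\,W_3a+RE)\,e^{iNx_3}\big]\,.
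\]
The leading terms cancel. By \eqref{A1} and \eqref{A2} in the Appendix,
\begin{equation}\label{res1}
\|\partial_tz+\mu z+\PP\dv(U\otimes W+W\otimes U)\|_Y\leq CN^{-1}\,.
\end{equation}

\medskip\noindent\emph{Step 4: the mean stress.} Multiplying out, we find
\[
U\otimes z+z\otimes U=\Sigma+N^{-1}E+\re\big(E\,e^{2iNx_3}\big)\,,\qquad\Sigma=\tfrac12\re(a\otimes\bar c+\bar c\otimes a)\,.
\]
In $\Sigma$, the coefficient of $a_+\otimes a_-+a_-\otimes a_+$ is $\frac12W_3\re[(\bar\beta_-+\beta_+)e^{-2i\omega t}]$, and this is zero. Since $\re\beta_\pm=\pm\frac12$, what remains is
\[
\Sigma=\tfrac12W_3(a_+\otimes a_+-a_-\otimes a_-)=\Gamma\vartheta\,(e_1\otimes h+h\otimes e_1)\,.
\]
Hence $\dv\Sigma=\Gamma\vartheta\,\partial_1h$. This field is divergence-free and cancels the source in \eqref{W}. The divergence of $Ee^{2iNx_3}$ has the form $NEe^{2iNx_3}$. By \eqref{b1} and \eqref{A1} we conclude that
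\begin{equation}\label{res2}
\|\partial_tW+\mu W+\PP\dv(U\otimes z+z\otimes U)\|_Y\leq C\big(N^{-1}+R^{-1}\big)\,.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.} By \eqref{b2}, $W+z$ is bounded in $L^2(0,2;L^2)$. By \eqref{b1}, the terms containing $b$ are then at most $C\delta$ in $L^2(0,2;Y)$. Adding \eqref{res1} and \eqref{res2} gives
\[
\|L_{U+b}(W+z)\|_{L^2(0,2;Y)}\leq C\big(N^{-1}+R^{-1}+\delta\big)\,.
\]
Put $U'=b+P_{\leq N/2}U$ and $U''=U-P_{\leq N/2}U$. By \eqref{A3} and \eqref{param}, these satisfy the hypotheses of Lemma \ref{stab} for $\delta\leq1$ and large $N$, with $M$ independent of $N$. We apply that lemma to $v-W-z$, which vanishes at $t=0$. As $z(2)=0$, we obtain
\[
\|v(2)-W(2)\|_X\leq C\big(N^{-1}+N^{1/2-\sigma}+\delta\big)\,.
\]
We fix $N$ and $\delta$ so that the right side is at most one, which proves \eqref{goal}. With $N$ fixed, $\omega$ and $R$ are bounded, and so are all the derivatives of $U$.
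\end{proof}

\subsection{The sequence of pulses}

\begin{proof}[Proof of Theorem \ref{nonuniq}]
Let $n_0$ be large. For $n\geq n_0$ put
\[
\mu_n(r)=\tau_n\,m(\lambda_nr)^2\,,\qquad b_n(y)=\lambda_n\tau_n\,u_0(y/\lambda_n)\,,\qquad t_n=2\sum_{j>n}\tau_j\,,
\]
with $\mu_n(r)=0$ for $r<\lambda_n^{-1}$. By (H), each $\mu_n$ is admissible and $\tau_n\leq C\lambda_n^{-2\sigma}$. In particular $|b_n|\leq\delta$, and the derivatives of $b_n$ are bounded uniformly in $n$. The intervals $I_n=[t_n,t_{n-1}]$ have length $2\tau_n$ and cover $(0,T_0]$, where $T_0=t_{n_0-1}$. Note that $T_0\to0$ as $n_0\to\infty$. The constants below do not depend on $n_0$.

For $t\in I_n$ we use the variables $y=\lambda_nx\in\T_{\lambda_n}$ and $t'=(t-t_n)/\tau_n\in[0,2]$. We look for fields of the form
\begin{equation}\label{ansatz}
\bar u(x,t)=u_0(x)+(\lambda_n\tau_n)^{-1}U_n(y,t')\,,\qquad w(x,t)=K^{-n}v_n(y,t')\,.
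\end{equation}
Equation \eqref{lin} on $I_n$, and continuity of $w$ at $t_{n-1}$, then read
\begin{equation}\label{chain}
L_{U_n+b_n}v_n=0\ \ \text{with }\mu=\mu_n\,,\qquad v_{n-1}(y,0)=K^{-1}v_n(2y,2)\,.
\end{equation}

\medskip\noindent\emph{Step 1: finite chains.} Let $j_n=3$ for even $n$ and $j_n=2$ for odd $n$. Fix $\ell>n_0$, and let $v_\ell(0)$ be the $j_\ell$-positive field described after \eqref{pos}. Suppose that $v_n(0)$ is $j_n$-positive for $\mu_n$, where $n>n_0$. Take $U_n$ from Proposition \ref{step}, and define $v_n$ and $v_{n-1}(0)$ by \eqref{chain}.

We claim that $v_{n-1}(0)$ is $j_{n-1}$-positive for $\mu_{n-1}$. The dilation $v\mapsto v(2\,\cdot)$ does not increase the $X$ norm, so $\|v_{n-1}(0)\|_X\leq1$ by \eqref{out}. Moreover $\mu_{n-1}(2r)=\kappa\mu_n(r)$ with $\kappa=\tau_{n-1}/\tau_n\in[1,2^{5/2}]$, and so
\[
\big(e^{-t\mu_{n-1}}v_{n-1}(0)\big)(y)=K^{-1}\big(e^{-\kappa t\mu_n}v_n(2)\big)(2y)\,.
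\]
If $y\in B_\rho$ and $t\in[1,2]$, then $2y\in B_{2\rho}$ and $\kappa t\in[1,12]$. The claim now follows from \eqref{out}. Applying Proposition \ref{step} once more at level $n_0$, we obtain $U_n$ and $v_n$ for all $n_0\leq n\leq\ell$.

\medskip\noindent\emph{Step 2: the limit $\ell\to\infty$.} The derivatives of $U_n+b_n$ are uniformly bounded. For $p\geq-\frac12$, the drift terms in the $H^p$ energy estimate for $v_n$ are therefore at most $C_p\|v_n\|_{H^{p+1/2}}^2$. By \eqref{b1},
\[
\tfrac{d}{dt'}\|v_n\|_{H^p}^2+\|v_n\|_{H^{p+1/2}}^2\leq C_p\|v_n\|_{H^p}^2\,.
\]
Using this for $p=-\frac12,0,\frac12,\dots$ on shrinking time intervals gives $\|v_n(2)\|_{H^p}\leq C_p$. Thus all the initial states $v_n(0)$ are bounded in $H^p$. The same inequality then gives
\begin{equation}\label{vbd}
\sup_{[0,2]}\|v_n\|_{H^p}\leq C_p\,,
\end{equation}
uniformly in $n$ and $\ell$. The time derivatives are bounded by the equation.

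By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a sequence $\ell\to\infty$ along which $U_n$ and $v_n$ converge smoothly for every $n\geq n_0$. The limits satisfy \eqref{chain}, \eqref{vbd} and the bounds on $U$ in Proposition \ref{step}. The limit $v_{n_0}(0)$ is still $j_{n_0}$-positive, so it is not zero. Hence \eqref{ansatz} defines smooth fields on $\T^3\times(0,T_0]$ that solve \eqref{lin}, and $w\not\equiv0$. Since $K\geq4$,
\begin{equation}\label{wbd}
\sup_{I_n}\|w\|_{H^2(\T^3)}\leq CK^{-n}\lambda_n^{1/2}\leq C\,2^{-n}\,.
\end{equation}

\medskip\noindent\emph{Step 3: the energy and the force.} Changing variables and using \eqref{scal}, we find
\begin{equation}\label{ubd}
\sup_{I_n}\|\bar u-u_0\|_2^2+\int_{I_n}\|D(\bar u-u_0)\|_2^2\,dt\leq Cg_n^{-4}\,.
\end{equation}
On $(0,T_0)$ define $\tilde f$ by \eqref{force}, and write $\tilde f=f_1+f_2$ with
\[
f_2=D^2u_0+\PP\dv(u_0\otimes u_0+w\otimes w)\,.
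\]
By \eqref{wbd}, $f_2$ is bounded in $L^2$, and hence in $V'$. On $I_n$ we have $f_1=\lambda_n^{-1}\tau_n^{-2}F_n(y,t')$, where
\[
F_n=\mu_nU_n+\PP G_n\,,\qquad G_n=\partial_{t'}U_n+\dv(U_n\otimes U_n+U_n\otimes b_n+b_n\otimes U_n)\,.
\]
The field $G_n$ is mean-free, uniformly bounded and supported in $B_1$. We have $\mu_n(r)\geq1$ for $r\geq1$. Because $g$ is non-decreasing, we also have $\mu_n(r)\geq r^{5/2}$ for $\lambda_n^{-1}\leq r\leq1$. Therefore
\[
\|\mu_n^{-1/2}G_n\|_2^2\leq\|G_n\|_2^2+C\|G_n\|_1^2\,\lambda_n^{-3}\sum_{0<|\xi|\leq1}|\xi|^{-5/2}\leq C\,.
\]
So both $\|\mu_n^{-1/2}F_n\|_2$ and $\|F_n\|_2$ are bounded. In the original variables this says that
\begin{equation}\label{fbd}
\int_{I_n}\|f_1\|_{V'}^2\,dt\leq Cg_n^{-4}\,,\qquad\int_{I_n}\|f_1\|_2\,dt\leq Cg_n^{-2}\,.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} We now use the assumption $\sum g_n^{-4}<\infty$. By \eqref{wbd} and \eqref{ubd}, the fields $u_\pm=\bar u\pm w$ lie in $L^\infty(0,T_0;H)\cap L^2(0,T_0;V)$ and tend to $u_0$ in $L^2$ as $t\to0$. By \eqref{fbd}, $\tilde f\in L^2(0,T_0;V')$. The weak formulation and the energy equality hold from any positive starting time, by smoothness. Letting the starting time tend to zero shows that they hold from $t=0$. The two solutions are distinct because $w\not\equiv0$.

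Set $\tilde f=f$ on $(T_0,T)$, and continue $u_+$ and $u_-$ from time $T_0$ by Theorem \ref{exist}. This gives two Leray-Hopf solutions on $[0,T]$, and
\[
\|\tilde f-f\|_{L^2(0,T;V')}^2\leq C\sum_{n\geq n_0}g_n^{-4}+CT_0+2\int_0^{T_0}\|f\|_{V'}^2\,dt\,.
\]
The right side is below $\varepsilon^2$ for large $n_0$. If $\sum g_n^{-2}<\infty$, the second bound in \eqref{fbd} gives $\tilde f\in L^1(0,T_0;L^2)$.
\end{proof}

\section{Proof of Theorem \ref{energy} and Corollary \ref{wp}}\label{secE}

\begin{proof}[Proof of Theorem \ref{energy}]
We use the notation of \S\ref{secU}, with $\lambda_{n-1}\geq r_0$. Testing the equation with $u_\leq$ gives
\begin{equation}\label{trunc}
\tfrac12\|u_\leq(t)\|_2^2+\int_0^t\|Du_\leq\|_2^2\,dt'=\tfrac12\|u_\leq(0)\|_2^2+\int_0^t\big(\langle f,u_\leq\rangle+\Pi_n\big)\,dt'\,,
\end{equation}
where $\Pi_n=\int(u\cdot\nabla u_\leq)\cdot u_>\,dx$. Let $v=P_{\leq\lambda_{n-1}}u$ and $q=u-v$. Then
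\[
u\cdot\nabla u_\leq=v\cdot\nabla v+v\cdot\nabla q_\leq+q\cdot\nabla u_\leq\,.
\]
The first term is orthogonal to $u_>$. Bernstein's inequality for the other two gives $|\Pi_n|\leq C\lambda_n^{5/2}\|u\|_2\|q\|_2^2$. By (H), $m(\lambda_{j-1})^2\geq c\,2^{j-n}\lambda_n^{5/2}g_n^{-2}$ for $j\geq n$. Hence
\[
\int_0^T|\Pi_n|\,dt\leq C(u)\,g_n^2\sum_{j\geq n}2^{n-j}d_j(u)\,.
\]
By \eqref{dn} it follows that $\sum_ng_n^{-2}\int_0^T|\Pi_n|\,dt<\infty$. Since $\sum g_n^{-2}=\infty$, the integral $\int_0^T|\Pi_n|\,dt$ tends to zero along a subsequence. Passing to the limit in \eqref{trunc} gives the energy equality for every $t$. In particular $\|u(t)\|_2$ is continuous. Together with weak continuity, this gives $u\in C([0,T];H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wp}]
Condition \eqref{tao} implies \eqref{bmr}. So Theorems \ref{exist}, \ref{uniq} and \ref{energy} show that the solution map is well defined and that the energy equality holds.

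Let $(u_0^j,f^j)\to(u_0,f)$, with solutions $u^j$ and $u$. The $u^j$ are bounded in the energy class, and each of their Fourier coefficients is equicontinuous in time. Every subsequence therefore has a further subsequence whose Fourier coefficients converge uniformly, and which converges weakly in $L^2(0,T;V)$ and strongly in $L^2(0,T;H)$. The limit is a weak solution with data $(u_0,f)$, so it equals $u$.

If $t_j\to t$, the energy equality now gives
\[
\tfrac12\|u^j(t_j)\|_2^2+\int_0^{t_j}\|Du^j\|_2^2\,dt'\longrightarrow\tfrac12\|u(t)\|_2^2+\int_0^t\|Du\|_2^2\,dt'\,.
\]
Each of the two terms is weakly lower semicontinuous, so each converges. Hence $u^j(t_j)\to u(t)$ strongly, which means that $u^j\to u$ in $C([0,T];H)$. Taking $t_j=T$ gives strong convergence in $L^2(0,T;V)$.
\end{proof}

\section{Summary and concluding remarks}

On a logarithmic scale, the critical value $s=\frac54$ contains more than one transition. We have located the transition for uniqueness exactly. We end with four remarks.
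\begin{enumerate}
\item By \eqref{scal}, Corollary \ref{iff} has a simple interpretation. Uniqueness fails precisely when a finite amount of energy is enough for one eddy of unit Reynolds number at every dyadic scale. Theorem \ref{nonuniq} uses such eddies to carry a perturbation from infinite wavenumber to the large scales. Lemma \ref{abel} shows that no other distribution of the energy can do better.

\item For $\frac14<\gamma\leq\frac12$, smooth unforced flows stay smooth \cite{BMR} and every weak solution satisfies the energy equality, yet uniqueness fails. Non-uniqueness in this phase is not caused by anomalous dissipation. It enters at the initial time, where the force has only the regularity $L^2_tV'$.

\item For $D^2=\nu(-\Delta)^s$ with $\frac12<s<\frac54$, the force in Theorem \ref{nonuniq} lies in $L^1_tL^2_x$. As a by-product, \S\ref{secN} gives a self-contained proof, on the torus, of the forced non-uniqueness found in \cite{ABC,ABC2,KMS}.

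\item Our results have limits. Theorem \ref{uniq} includes the unforced equations, but Theorem \ref{nonuniq} needs a force, and the sharpness in Corollary \ref{iff} refers to forces in Lions' class $L^2_tV'$. We have not shown that \eqref{tao} is necessary when $f=0$. For forces in $L^1_tL^2_x$ we leave the range $\frac14<\gamma\leq\frac12$ open. We also make no claim that \eqref{bmr} is necessary for regularity or for the energy equality.
\end{enumerate}

\appendix
\section{Appendix: Estimates for oscillating fields}

\begin{lemma}
Let $\mu$ be admissible, let $N\geq4$ be an integer, and let $\omega$ and $R$ be given by \eqref{param}. For every smooth $E$ on $\T_\lambda$ and $j\in\{1,2\}$,
\begin{align}
\|Ee^{ijNx_3}\|_Y&\leq C(NR)^{-1}\|E\|_{H^8}\,,\label{A1}\\
\|(\mu-\omega)(Ee^{iNx_3})\|_Y&\leq CRN^{-1}\|E\|_{H^8}\,,\label{A2}\\
\|P_{\leq N/2}(Ee^{iNx_3})\|_\infty&\leq CN^{-6}\|E\|_{H^8}\,.\label{A3}
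\end{align}
\end{lemma}

\begin{proof}
Write $\xi=jNe_3+\eta$, where $\eta$ is the frequency of $E$, and take $j=1$ for \eqref{A2} and \eqref{A3}.

Consider first $|\eta|<N/2$. By \eqref{adm}, the weight in the $Y$ norm satisfies
\[
\big[(1+\mu(|\xi|))\langle\xi\rangle\big]^{-1/2}\leq C(\omega N)^{-1/2}=C(NR)^{-1}\,.
\]
For $j=1$, \eqref{adm} also gives $|\mu(|\xi|)-\omega|\leq C\omega|\eta|/N=CR^2|\eta|$. These two bounds prove \eqref{A1} and \eqref{A2} for this part of $E$. It does not contribute to \eqref{A3}.

The part of $E$ with $|\eta|\geq N/2$ has $H^p$ norm at most $CN^{p-8}\|E\|_{H^8}$ for $0\leq p\leq8$. Here the weight is at most one, and $|\mu(|\xi|)-\omega|\leq C|\eta|^{5/2}$. Since $1\leq R\leq N^{3/4}$, the cases $p=0$ and $p=\frac52$ complete the proofs of \eqref{A1} and \eqref{A2}. The case $p=2$ gives \eqref{A3}, because the embedding $H^2\subset L^\infty$ holds on $\T_\lambda$ uniformly in $\lambda\geq1$.
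\end{proof}

\end{document}
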